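\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Irrational enumeration without primitivity:\\
oscillating asymptotics, algebraic classes and further terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
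\maketitle

\begin{abstract}
\noindent
Bevan and Cond\'e found the first-order asymptotics of classes of objects of irrational size whose Dirichlet generating function has only one singularity on its line of convergence.
We extend their theorem to allow infinitely many singularities, and determine exactly when the leading coefficient is constant.
For every exponentially growing algebraic class, and so for every such context-free class with atoms of arbitrary positive real sizes, we obtain an asymptotic formula that needs no analytic, arithmetic or connectivity hypothesis.
Its proof rests on a structure theorem for semialgebraic positive definite functions on a torus.
Under a Diophantine condition, we also give further terms of the expansion, with an error term whose exponent is best possible.
Two conjectures of Bevan and Cond\'e are shown to be false as stated, and corrected forms are proved.
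\end{abstract}

\section{Introduction}

Singularity analysis~\cite{FO,FS} converts the local behaviour of a generating function into the asymptotics of a counting sequence.
Bevan and Cond\'e~\cite{BC} carried this method over to classes $\CCC$ whose objects have nonnegative real sizes, subject to each set $\CCC_{\leqs x}$ of objects of size at most $x$ being finite.
Writing $\CCC_\lambda$ for the set of objects of size $\lambda$, such a class has an \emph{irrational generating function} (IGF) and a \emph{Dirichlet generating function} (DGF),
\[
f(z)=\sum_\lambda|\CCC_\lambda|\,z^\lambda
\qquad\text{and}\qquad
F(s)=\sum_\lambda|\CCC_\lambda|\,e^{-\lambda s}.
\]
A series like $f$, whose exponents are nonnegative reals with no accumulation point, is a \emph{Ribenboim series}, and $F$ is its \emph{exponential transform}.
Throughout, we assume that $f$ has radius of convergence $\rho\in(0,1)$, and we put $\mu=\log(1/\rho)$ and $\bbN=\{0,1,2,\ldots\}$.

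A class is \emph{primitive} if $F$ has no singularity other than $\mu$ on the line $\re s=\mu$.
The main theorem of~\cite{BC} concerns primitive classes for which
\begin{equation}\label{eqShape}
f(z)=g(z)+\frac{h(z)}{(1-z/\rho)^\alpha},\qquad \alpha\notin-\bbN,\quad h(\rho)\neq0.
\end{equation}
If $g$ and $h$ are analytic on the cut disk $\overline D(0,\rho)\setminus\bbR^{\leqs0}$, and the exponential transform of $g$ is analytic for $\re s\geqs\mu$, then it gives
\begin{equation}\label{eqBC}
|\CCC_{\leqs x}|\;\sim\;\frac{h(\rho)}{\mu\,\Gamma(\alpha)}\,\rho^{-x}x^{\alpha-1}.
\end{equation}
In this paper we dispense with primitivity and with the condition on $g$. We then show that algebraic classes need no further hypothesis at all. Finally, for a wide family of classes, we go beyond the first term.

\subsubsection*{Tame classes}

We say that $\CCC$ is \emph{tame of order} $\alpha\in\bbR$ if, for some $n\in\bbN$ with $n+\alpha>1$, the finite limit
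\begin{equation}\label{eqAmp}
a(t)=\lim_{\substack{w\to0\\ \re w>0}}\frac{w^{n+\alpha}}{\Gamma(n+\alpha)}\,(-1)^nF^{(n)}(\mu+it+w)
\end{equation}
exists for every real $t$, and $a(0)\neq0$.
The \emph{spectrum} of $\CCC$ is $S=\{t:a(t)\neq0\}$.

This definition does not require any analytic continuation, and it is easy to check.
Say that $F$ has a \emph{power expansion} at $s_0$ if, for small $w$ with $\re w>0$, we can write $F(s_0+w)$ as a finite sum of terms $w^{-\gamma}H_\gamma(w)$, with $\gamma$ real and $H_\gamma$ analytic at $0$.
Regular points, poles and algebraic branch points all qualify.
If $F$ has a power expansion at each point of its line of convergence, then $\CCC$ is tame, and $\Gamma(\alpha)a(t)$ is the coefficient of $w^{-\alpha}$ in the expansion at $\mu+it$ (Proposition~\ref{propTame}).
So the spectrum records the singularities that are as strong as the one at $\mu$.

Call a set $X\subset\bbR$ \emph{thin} if the Lebesgue measure of $X\cap[k,k+1]$ tends to zero as $k\to\infty$.

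\newcommand{\textTame}{%
Suppose that $\CCC$ is tame of order $\alpha$. Then its spectrum $S$ has no accumulation point, and there is a unique right-continuous function $c$, the \emph{profile} of $\CCC$, such that
\[
c(x)=\lim_{T\to\infty}\sum_{t\in S,\;|t|<T}\Big(1-\frac{|t|}{T}\Big)\frac{a(t)}{\mu+it}\,e^{itx}
\]
for all but countably many $x$. Moreover:
\begin{enumerate}[(a)]
\item The profile lies between two positive constants, and $|\CCC_{\leqs x}|=\Theta(\rho^{-x}x^{\alpha-1})$.
\item We have $|\CCC_{\leqs x}|\sim c(x)\,\rho^{-x}x^{\alpha-1}$ as $x\to\infty$ outside a thin set. This set can be taken to be empty if $c$ is uniformly continuous, and in particular if $S$ is finite.
\item The ratio $|\CCC_{\leqs x}|/(\rho^{-x}x^{\alpha-1})$ converges if and only if $S=\{0\}$. Its limit is then $a(0)/\mu$.
\end{enumerate}}
\begin{thm}\label{thmTame}\textTame\end{thm}

If $\CCC$ is primitive and \eqref{eqShape} holds near $\rho$, with $g$ and $h$ analytic merely at the point $\rho$, then $S=\{0\}$ and $a(0)=h(\rho)/\Gamma(\alpha)$.
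Thus part~(c) contains \eqref{eqBC}, without the condition on $g$.
It also shows that weaker singularities on the line, even infinitely many of them, leave \eqref{eqBC} intact.

\subsubsection*{Algebraic classes}

When the spectrum is infinite, the profile may jump on a dense set, and the thin set in part~(b) cannot in general be removed (Proposition~\ref{propPeriodic}).
Our main result is that it can be removed for the following large family.

We call $\CCC$ \emph{algebraic} if
\[
f(z)=\Phi\big(z^{\beta_1},\ldots,z^{\beta_d}\big),
\]
where $\beta_1,\ldots,\beta_d$ are any positive reals, and $\Phi\in\bbN[[y_1,\ldots,y_d]]$ is algebraic over $\bbC(y_1,\ldots,y_d)$.
Every class with an unambiguous context-free specification is algebraic, with $\beta_j$ the size of its $j$th atom (see~\cite[Section~VII.6]{FS}).
The specification need not be strongly connected or aperiodic, and there may be any rational relations between the $\beta_j$.

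\newcommand{\textAlg}{%
Suppose that $\CCC$ is an algebraic class with $\rho<1$. Then $\CCC$ is tame of some rational order $\alpha\notin-\bbN$, and
\[
|\CCC_{\leqs x}|\;\sim\;c(x)\,\rho^{-x}x^{\alpha-1}
\]
as $x\to\infty$ through all real values. The profile is a finite sum $c(x)=\sum_je^{i\theta_jx}P_j(x)$, in which each $\theta_j$ is real and each $P_j$ is bounded and periodic.}
\begin{thm}\label{thmAlg}\textAlg\end{thm}

\subsubsection*{Further terms}

It is suggested in~\cite{BC} that \eqref{eqBC} should extend to an expansion in powers of $1/x$.
How far it extends depends on the arithmetic of the sizes.
Let $\|\cdot\|$ denote distance to the nearest integer.
For $r\geqs2$, we call an $r$-tuple $(\gamma_1,\ldots,\gamma_r)$ of positive reals \emph{Diophantine} if
\[
\inf_{k\geqs1}\;k^{1/(r-1)+\veps}\max_j\|k\gamma_j/\gamma_1\|>0\qquad\text{for every }\veps>0,
\]
where $k$ ranges over the positive integers.
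Almost every $r$-tuple is Diophantine, by the Borel--Cantelli lemma.
So is every $r$-tuple of positive algebraic numbers that are linearly independent over $\bbQ$, by a theorem of Schmidt~\cite{Schmidt}.

We say that $f$ is \emph{composite} if
\[
f(z)=g(z)+h(z)\,\Psi(u(z)),
\]
subject to the following conditions.
The real Ribenboim series $g$, $h$ and $u$ converge absolutely at some point greater than $\rho$, the coefficients of $u$ are nonnegative, $u(\rho)=1$ and $h(\rho)\neq0$.
The function $\Psi$ is analytic on the closed unit disk except at $1$, near which $\Psi(y)=\Psi_0(y)+\Psi_1(y)(1-y)^{-\alpha}$, with $\Psi_0$ and $\Psi_1$ analytic, $\Psi_1(1)\neq0$ and $\alpha\notin-\bbN$.
Strip tilings with finitely many tiles, and the Motzkin paths, tall-Dyck paths and plane trees of~\cite[Section~2.3]{BC}, have composite IGFs.
We write $G$, $H$ and $U$ for the exponential transforms of $g$, $h$ and $u$.

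\newcommand{\textExp}{%
Suppose that the IGF of $\CCC$ is composite, and that the exponents occurring in $u$ include a Diophantine $r$-tuple. Then, for every $\veps>0$,
\[
|\CCC_{\leqs x}|=\rho^{-x}x^{\alpha-1}\bigg(\sum_{0\leqs k<(r-1)/2}\frac{b_k}{\Gamma(\alpha-k)}\,x^{-k}+O\big(x^{-(r-1)/2+\veps}\big)\bigg),
\]
where
\[
\sum_{k\geqs0}b_kw^k=\frac{H(\mu+w)\,\Psi_1(U(\mu+w))}{\mu+w}\bigg(\frac{w}{1-U(\mu+w)}\bigg)^{\!\alpha}.
\]}
\begin{thm}\label{thmExp}\textExp\end{thm}

The exponent $(r-1)/2$ is best possible for every $r$.
No algebraic class has a complete expansion in powers of $1/x$, but tall-Dyck paths do. See Section~\ref{sectFurther}.

\subsubsection*{Context}

Theorem~\ref{thmTame} belongs to the Wiener--Ikehara family, and its proof uses the customary smoothing by band-limited functions.
A single singularity of arbitrary real order was treated by Delange~\cite{Delange}.
For primitive classes, the condition on $g$ can also be removed by his methods, so this special case is not where the novelty lies.
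R\'ev\'esz and de Roton~\cite{RR} allow some additional poles on the line, and Debruyne~\cite{Debruyne} has recently given a very general quantified theorem, in which the transform must have regular boundary values once the singular terms have been subtracted.
Countably many singularities are known to yield asymptotic almost periodicity under an ergodicity hypothesis~\cite[Chapter~4]{ABHN}, for bounded functions with a uniform continuity that normalised counting functions lack.
For simple poles, Theorem~\ref{thmTame}(c) is close to the Minkowski measurability criterion of Lapidus and van Frankenhuijsen~\cite[Chapter~8]{LvF}, which assumes meromorphic continuation with growth bounds.

For integer sizes, Theorem~\ref{thmAlg} is classical~\cite[Section~VII.7]{FS}; see Banderier and Drmota~\cite{BD} for the context-free case.
For real sizes, the closest results we know are those of~\cite{BC} and the enumeration of paths in strongly connected weighted graphs by Kiro, Smilansky and Smilansky~\cite{KSS}.
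The new ingredient in our proof is Proposition~\ref{propStructure}, which describes the semialgebraic positive definite functions on a torus.
One step in it, the splitting off of a continuous part, is an argument of Segal and von Neumann~\cite{SvN}.

Diophantine conditions are known to give polynomial error terms in renewal theory~\cite{Boyer,Carlsson}, in the analysis of tries~\cite{FRV} and in orbit counting~\cite{KS}.
Dolgopyat and Fernando~\cite{DF} show that the number of atoms of a distribution governs the accuracy of its Edgeworth expansion.
Theorem~\ref{thmExp} is a counterpart of these results for singularities of any order.
Its Tauberian step is of a standard kind (compare~\cite{Debruyne}); its contribution is the sharp exponent.

\subsubsection*{Outline}

Section~\ref{sectApp} applies the three theorems, shows where they are sharp, and settles the two conjectures in~\cite{BC}.
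Section~\ref{sectTheory} contains the proofs of the theorems, and does not rely on Section~\ref{sectApp}.

\section{Applications}\label{sectApp}

We write $C(y)=(1-\sqrt{1-4y})/(2y)$ for the Catalan series.

\subsection{Classes that are not primitive}

\subsubsection{Tilings}

The class $\mathcal Q$ of strip tilings in~\cite{BC} has DGF $(1-2^{1-s})^{-1}(1-3^{1-s})^{-1}$.
It is observed there that \eqref{eqBC} holds for $\mathcal Q$, although $\mathcal Q$ is not primitive.
Theorem~\ref{thmTame}(c) explains why.
The pole at $s=1$ is double, and every other pole is simple because $\log2/\log3$ is irrational.
Hence $S=\{0\}$, and $|\mathcal Q_{\leqs x}|\sim xe^x/(\log2\log3)$.

If the two factors are added instead of multiplied, then the spectrum is the union of two incommensurable lattices.
So more than one period may be needed in Theorem~\ref{thmAlg}.
The factors $e^{i\theta_jx}$ are needed too, as is shown by the class with $2\cdot5^k+(3+4i)^k+(3-4i)^k$ objects of each size $k\in\bbN$.

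\subsubsection{Grounded Dyck paths}

These paths are analysed in~\cite{BC} under irrationality assumptions on two parameters $\beta,\gamma>0$. Their IGF is
\[
\frac{C\big((z+z^\gamma)^2\big)-1}{(1-z-z^\beta)^2},
\]
so Theorem~\ref{thmAlg} applies for all $\beta$ and $\gamma$.
Let $\rho_\beta$ and $\rho_\gamma$ be the positive roots of $z+z^\beta=1$ and $z+z^\gamma=\frac12$.
The case of equality in the triangle inequality gives
\[
\begin{array}{lll}
\alpha=2, & S=\{t:e^{it}=e^{i\beta t}=1\}, & \text{if }\rho_\beta\leqs\rho_\gamma,\\[3pt]
\alpha=-\frac12, & S=\{t:e^{it}=e^{i\gamma t}=\pm1\}, & \text{if }\rho_\gamma<\rho_\beta.
\end{array}
\]
In the first case no pole is cancelled, since $C(y)=1$ only at $y=0$, and $\rho+\rho^\gamma e^{-i\gamma t}\neq0$ when $e^{it}=1$.
So the profile is constant precisely when $\beta$ is irrational in the first case, and when $\gamma$ is irrational in the second. Otherwise it is periodic and nonconstant.
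For example, if $\gamma=1$ and $\beta=\log_4\frac43$, then $\rho_\beta=\rho_\gamma$ and the profile is constant, even though each point of $\mu+\pi i\bbZ$ is a branch point.

\subsection{The condition on \texorpdfstring{$g$}{g}}

As a route to removing the condition on $g$, Bevan and Cond\'e conjecture~\cite[Conjecture~14]{BC} that any representation \eqref{eqShape} on the cut disk can be replaced by one in which the exponential transform of $g$ is analytic for $\re s\geqs\mu$.
Theorem~\ref{thmTame} gives the intended consequence, but the conjecture itself fails.

\begin{prop}
Let $v(z)=z^{1/2}+z^{1/\sqrt5}$. A class with IGF $f=1/(1-6v\,C(7v))$ is primitive, and satisfies \eqref{eqShape} with $\alpha=-\frac12$ and with $g$ and $h$ analytic on the cut disk. In no such representation is the exponential transform of $g$ analytic for $\re s>\mu$.
\end{prop}
\begin{proof}
The coefficients of $f$ are nonnegative integers, and
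\[
f=\frac{7}{4+3\sqrt{1-28v}}=\frac{4}{1+36v}-\frac{3\sqrt{1-28v}}{1+36v}.
\]
The first form shows that $v(\rho)=\frac1{28}$, and that the class is primitive since $\sqrt5$ is irrational.
On the cut disk we have $\re v>0$. There, both $1-28v$ and $1-z/\rho$ have positive real part, except for a simple zero at $\rho$.
So the second form is a representation of the required kind, with $g=4/(1+36v)$.
No other choice of $g$ is possible, because $\sqrt{1-z/\rho}$ is not meromorphic at $\rho$.

Let $V$ be the exponential transform of $v$, and choose $\sigma>\mu$ with $V(\sigma)=\frac1{36}$.
By Kronecker's theorem, there are reals $t_k$ such that $V(s+it_k)\to-V(s)$ locally uniformly.
By Hurwitz's theorem, for large $k$ the function $1+36V$ has a zero close to $\sigma+it_k$.
Thus $4/(1+36V)$ has poles with $\re s>\mu$.
\end{proof}

\subsection{Evenly spaced singularities}

Suppose that $f$ satisfies the hypotheses for \eqref{eqBC}, except that the singularities of $F$ on its line of convergence are the points of $\mu+2\pi i\bbZ/\omega$.
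It is conjectured in~\cite[Conjecture~6]{BC} that then $|\CCC_{\leqs x}|\sim c(x)\rho^{-x}x^{\alpha-1}$ for some bounded function $c$ of period $\omega$.

\begin{prop}\label{propPeriodic}
This conjecture is true for algebraic classes. For tame classes, it is true outside a thin set, which cannot always be omitted. In general, it is false even outside a thin set.
\end{prop}
\begin{proof}
If the class is tame, then $S\subseteq2\pi\bbZ/\omega$, so the profile has period $\omega$. The positive statements now follow from Theorems~\ref{thmTame} and~\ref{thmAlg}.
In both of the following counterexamples, the hypotheses hold with $g=0$ and $\alpha=\omega=1$.

First, take $2^k$ objects of size $k+(-\frac12)^k$ for each $k\geqs1$.
The DGF differs from $(1-2e^{-s})^{-1}$ by a function analytic for $\re s>0$, so the class is tame, with simple poles at $\log2+2\pi i\bbZ$.
But $2^{-k}|\CCC_{\leqs k}|$ tends to $2$ for odd $k$, and to $1$ for even $k$.

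Second, take $\lfloor2^k(1+(-1)^k\cos\log k)\rfloor$ objects of size $k/2$ for each $k\geqs1$, and one object of size $\sqrt2$.
Put $y=2e^{-s/2}$. Up to a function analytic for $\re s>0$, the DGF is
\[
\frac{y}{1-y}+\sum_{k\geqs1}\cos(\log k)\,(-y)^k.
\]
This series has radius of convergence $1$, and is the mean of the polylogarithms $\mathrm{Li}_{\pm i}(-y)$. So its only singularity on the unit circle is $y=-1$ (see~\cite[Section~VI.8]{FS}).
Hence the singularities of the DGF on its line of convergence are the points of $\log4+2\pi i\bbZ$, the real one being a simple pole.
However, for integer $k$ and $x\in[k,k+\frac12)$, we have
$|\CCC_{\leqs x}|=4^k\big(2+\tfrac23\cos\log2k+o(1)\big)$.
\end{proof}

\subsection{How many terms are there?}\label{sectFurther}

The jumps of $|\CCC_{\leqs x}|$ limit the accuracy of any continuous approximation to it.

\begin{prop}
\begin{enumerate}[(a)]
\item Suppose that $f=\Psi(u)$ is composite, that $\Psi$ has nonnegative coefficients, and that $u=\sum_{j=1}^ru_jz^{\gamma_j}$ with all $u_j,\gamma_j>0$. Then no continuous function approximates $|\CCC_{\leqs x}|$ with relative error $o(x^{-(r-1)/2})$.
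\item If $\CCC$ is algebraic, with $d$ variables, then no continuous function approximates $|\CCC_{\leqs x}|$ with relative error $o(x^{-d})$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The numbers $p_j=u_j\rho^{\gamma_j}$ sum to $1$. For large $k$, choose integers $k_j=kp_j+O(1)$ with sum $k$, and let $\lambda=\sum_jk_j\gamma_j$. Classical singularity analysis and Stirling's formula give
\[
\rho^\lambda|\CCC_\lambda|\;\geqs\;[y^k]\Psi(y)\,\binom{k}{k_1,\ldots,k_r}\prod_jp_j^{k_j}\;\gg\;\lambda^{\alpha-1-(r-1)/2}.
\]
The class is tame by Proposition~\ref{propTame}, so the claim follows from Theorem~\ref{thmTame}(a).

(b) There are $O(x^d)$ sizes up to $x$, so $|\CCC_\lambda|\gg x^{-d}|\CCC_{\leqs x}|$ for some $\lambda\leqs x$. Theorem~\ref{thmAlg} then forces $\lambda\sim x$.
\end{proof}

With infinitely many atoms, the situation changes.
The tall-Dyck paths of~\cite{BC}, counted by Euclidean length, have IGF $C(u/4)$, where $u(z)=4\sum_{k\geqs1}z^{2\sqrt{1+k^2}}$.
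Each prime congruent to $1$ modulo $4$ divides some $1+k^2$ exactly once, so these integers have infinitely many different squarefree parts.
Square roots of distinct squarefree integers are linearly independent over $\bbQ$.
Hence Theorem~\ref{thmExp} applies for every $r$, and the number of paths of length at most $x$ has a complete asymptotic expansion.
With $m_1=-U'(\mu)$ and $m_2=U''(\mu)$, it begins
\[
\frac{\sqrt{m_1}}{\mu\sqrt\pi}\,\rho^{-x}x^{-3/2}\bigg(1+\Big(\frac{3}{2\mu}-\frac{3m_1}{2}+\frac{3m_2}{8m_1}\Big)\frac1x+\cdots\bigg).
\]

\section{Dirichlet series and their profiles}\label{sectTheory}

We discard any objects of size zero, which only changes $F$ and $|\CCC_{\leqs x}|$ by a constant.
Given complex numbers $\chi(\lambda)$ of modulus one, we consider the \emph{twisted} series
\[
F_\chi(s)=\sum_\lambda|\CCC_\lambda|\,\chi(\lambda)\,e^{-\lambda s}.
\]
We write $a_\chi(t)$ for the limit \eqref{eqAmp} with $F_\chi$ in place of $F$, keeping the same $n$ and $\alpha$, and we put $p=n+\alpha$.

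\subsection{Singularities and smoothing}

In a power expansion, we collect like powers of $w$, and we call $\gamma$ a \emph{singular exponent} if $\gamma\notin-\bbN$ and $w^{-\gamma}$ has a nonzero coefficient.

\begin{prop}\label{propTame}
Suppose that $F$ has a power expansion at each point of $\mu+i\bbR$. Then $\CCC$ is tame, and its order $\alpha$ is the greatest singular exponent at $\mu$.
If $F_\chi$ has a power expansion at $\mu+it$, then $a_\chi(t)$ exists, and $\Gamma(\alpha)a_\chi(t)$ is the coefficient of $w^{-\alpha}$ in that expansion.
\end{prop}
\begin{proof}
A Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence~\cite[Theorem~10]{HR}, so $\alpha$ exists. Choose $n$ with $p>1$.
Applying $(-d/dw)^n$ turns $w^{-\gamma}$ into $w^{-\gamma-n}\,\Gamma(\gamma+n)/\Gamma(\gamma)$, which is nonzero if $\gamma\notin-\bbN$. The terms with $\gamma\in-\bbN$ contribute $O(1)$.
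So $a(0)$ exists and is nonzero. Also,
\[
\big|F_\chi^{(n)}(\mu+it+\sigma)\big|\leqs\big|F^{(n)}(\mu+\sigma)\big|=O(\sigma^{-p})\qquad(\sigma\to0^+).
\]
Thus no singular exponent of $F_\chi$ at $\mu+it$ exceeds $\alpha$, and the formula for $a_\chi(t)$ follows. Taking $\chi=1$ gives tameness.
\end{proof}

Let $\hat\phi(t)=\int\phi(y)e^{-ity}\,dy$. We call $\phi$ \emph{band-limited} if it is a Schwartz function and $\hat\phi$ has compact support.
A measure on $\bbR$ is \emph{translation bounded} if its total variation on $[x,x+1]$ is bounded in $x$.
To a tame class we attach the positive measure
\[
\nu=\sum_\lambda\nu_\lambda\delta_\lambda,\qquad\text{where }\nu_\lambda=|\CCC_\lambda|\,\rho^\lambda\lambda^{1-\alpha}.
\]

\begin{prop}\label{propSmooth}
If $\CCC$ is tame, then $\nu$ is translation bounded.
If also $a_\chi(t)$ exists for every real $t$, then $\{t:a_\chi(t)\neq0\}$ has no accumulation point, and for each band-limited $\phi$,
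\begin{equation}\label{eqSmooth}
\sum_\lambda\nu_\lambda\,\chi(\lambda)\,\phi(x-\lambda)=\sum_ta_\chi(t)\,\hat\phi(t)\,e^{itx}+o(1)\qquad(x\to\infty).
\end{equation}
\end{prop}
\begin{proof}
Let $L(w)=(-1)^nF_\chi^{(n)}(\mu+w)$.
Since $a_\chi(\tau)$ exists, each real $\tau$ lies in an open interval $I_\tau$ such that $L(w)=O(|w-i\tau|^{-p})$ when $\im w\in I_\tau$ and $\re w$ is small and positive.
In particular, $a_\chi$ vanishes on $I_\tau\setminus\{\tau\}$.

Let $\psi(y)=y^{p-1}e^{1-y}$. We first prove \eqref{eqSmooth} with an extra factor $\psi(\lambda/x)$ on the left.
By a smooth partition of unity, we may assume that $\hat\phi$ is supported in a single $I_\tau$.
Fourier inversion and the substitution $t=\tau+v/x$ give
\begin{align*}
\sum_\lambda\nu_\lambda\,\psi(\lambda/x)\,\chi(\lambda)\,\phi(x-\lambda)
&=\frac{e\,x^{1-p}}{2\pi}\int\hat\phi(t)\,e^{itx}L\Big(\frac1x+it\Big)\,dt\\
&=\frac{e^{i\tau x}}{2\pi}\int\hat\phi\Big(\tau+\frac vx\Big)e^{1+iv}\,x^{-p}L\Big(i\tau+\frac{1+iv}{x}\Big)\,dv.
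\end{align*}
The last integrand is $O(|1+iv|^{-p})$, and $p>1$. By dominated convergence, the integral tends to
\[
\hat\phi(\tau)\,a_\chi(\tau)\,\Gamma(p)\int\frac{e^{1+iv}}{(1+iv)^p}\,dv=2\pi\,\hat\phi(\tau)\,a_\chi(\tau),
\]
by Laplace's formula for $1/\Gamma(p)$. This proves the modified form of \eqref{eqSmooth}.

Now take $\chi=1$, and a nonnegative band-limited $\phi$ that is at least $1$ on $[-1,1]$.
Since $\psi$ is nonnegative and continuous with $\psi(1)=1$, we see that $\nu([x-1,x+1])$ is bounded.
Finally, for any band-limited $\phi$, the factor $\psi(\lambda/x)$ can be removed.
Indeed, it tends to $1$ uniformly for $|\lambda-x|\leqs\sqrt x$, and the other terms contribute $o(1)$ because $\psi$ is bounded and $\nu$ is translation bounded.
\end{proof}

Let $E(y)=e^{-\mu y}$ for $y\geqs0$, and $E(y)=0$ for $y<0$.
The next proposition passes from band-limited functions to this discontinuous one.

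\begin{prop}\label{propCompare}
Let $\nu'$ and $m'$ be positive translation bounded measures such that $\phi*(\nu'-m')(x)\to0$ as $x\to\infty$, for each band-limited $\phi$. Then, for each fixed $\delta>0$,
\[
|E*\nu'(x)-E*m'(x)|\leqs m'([x-\delta,x+\delta])+o(1).
\]
\end{prop}
\begin{proof}
Choose continuous functions $0\leqs E^-\leqs E\leqs E^+\leqs1$ that agree with $E$ outside $[-\delta,\delta]$.
In the norm $\sup_y(1+y^2)|\phi(y)|$, they are limits of Schwartz functions, and hence of band-limited functions.
By translation boundedness, $E^\pm*(\nu'-m')(x)\to0$.
So, up to $o(1)$, both $E*\nu'(x)$ and $E*m'(x)$ lie between $E^-*m'(x)$ and $E^+*m'(x)$. These differ by at most $m'([x-\delta,x+\delta])$.
\end{proof}

\subsection{Proving Theorem~\ref{thmTame}}

\noindent\textbf{Theorem~\ref{thmTame}.} {\itshape\textTame}

\begin{proof}
Let $N(x)=|\CCC_{\leqs x}|\,\rho^xx^{1-\alpha}$. Then
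\begin{equation}\label{eqN}
N(x)=\sum_\lambda\nu_\lambda\,(\lambda/x)^{\alpha-1}E(x-\lambda)=E*\nu(x)+o(1),
\end{equation}
since $\nu$ is translation bounded and the terms with $\lambda<x-\sqrt x$ contribute at most $x^{O(1)}e^{-\mu\sqrt x}$.

By Proposition~\ref{propSmooth}, $S$ has no accumulation point, so it is countable.
Dirichlet's approximation theorem gives $x_k\to\infty$ with $e^{itx_k}\to1$ for every $t\in S$.
A subsequence of the translates $\nu(x_k+\cdot)$ converges vaguely to a positive translation bounded measure $m$.
By \eqref{eqSmooth}, for each band-limited $\phi$,
\begin{equation}\label{eqM}
\phi*m(x)=\sum_{t\in S}a(t)\,\hat\phi(t)\,e^{itx}\quad\text{for all }x,
\qquad\text{and}\qquad
\phi*(\nu-m)(x)\to0.
\end{equation}
Define $c=E*m$. This function is bounded and right-continuous, and it has only countably many discontinuities because $e^{\mu x}c(x)$ is nondecreasing. From \eqref{eqM},
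\begin{equation}\label{eqC}
\phi*c(x)=\sum_{t\in S}\frac{a(t)}{\mu+it}\,\hat\phi(t)\,e^{itx}.
\end{equation}
Let $K_T$ be the Fej\'er kernel, with $\hat K_T(t)=\max(0,1-|t|/T)$.
If $\hat\phi=1$ on $[-T,T]$, then $K_T*c=K_T*\phi*c$, which is the sum in the theorem. It tends to $c(x)$ wherever $c$ is continuous.
Uniqueness follows from right-continuity.

(a) The upper bounds follow from translation boundedness.
For the lower bounds, choose $\phi$ with $\hat\phi(0)=1$ and $\hat\phi=0$ on $S\setminus\{0\}$.
Then $\phi*m=a(0)$ and $\phi*\nu(x)\to a(0)\neq0$.
If $y_0$ is large enough, then the complement of $[x-y_0,x+y_0]$ contributes at most $|a(0)|/2$ to either convolution.
So the mass of this interval is bounded below by a positive constant, for all $x$ in the case of $m$ and for large $x$ in the case of $\nu$.
Since $E\geqs e^{-2\mu y_0}$ on $[0,2y_0]$, the same is true of $c(x)$ and $N(x)$.

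(b) By \eqref{eqN}, \eqref{eqM} and Proposition~\ref{propCompare}, for each $\delta\in(0,1)$,
\begin{equation}\label{eqKey}
|N(x)-c(x)|\leqs m([x-\delta,x+\delta])+o(1).
\end{equation}
By Fubini's theorem, the integral of the right side over $[k,k+1]$ is $O(\delta)+o(1)$.
Hence $\veps_k=\int_k^{k+1}|N-c|$ tends to zero.
The union of the sets $\{x\in[k,k+1):|N(x)-c(x)|>\sqrt{\veps_k}\}$ is thin by Markov's inequality, and $N\sim c$ outside it, by~(a).
The definition of $c$ also gives
\[
m([x-\delta,x+\delta])\leqs e^{3\mu\delta}c(x+\delta)-c(x-2\delta).
\]
If $c$ is uniformly continuous, this tends to zero with $\delta$, uniformly in $x$, and so $N-c\to0$ by \eqref{eqKey}.
If $S$ is finite, then $c$ is a trigonometric polynomial.

(c) If $S=\{0\}$, then $c=a(0)/\mu$, and (b) applies.
Conversely, suppose that $N$ converges. Since $\veps_k\to0$, each trigonometric polynomial \eqref{eqC} then has a limit at infinity, and so is constant. Hence $S=\{0\}$.
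\end{proof}

\subsection{Semialgebraic positive definite functions}

Let $\bbT\subset\bbC^r=\bbR^{2r}$ be the product of $r$ unit circles. A \emph{subtorus} is a closed connected subgroup, possibly trivial.
A function $A:\bbT\to\bbC$, not necessarily continuous, is \emph{positive definite} if every matrix $\big(A(\chi_i\chi_j^{-1})\big)$ is positive semidefinite.
By the Gelfand--Naimark--Segal construction, we then have $A(\chi)=\langle W_\chi v,v\rangle$, where $W$ is a unitary representation of the abstract group $\bbT$ on a Hilbert space, in which the vectors $W_\chi v$ span a dense subspace.

We use the following facts from real algebraic geometry~\cite[Chapters~2 and~8]{BCR}.
\begin{enumerate}[(i)]
\item A set defined from semialgebraic sets by a first-order formula is semialgebraic. In particular, this applies to closures, and to pointwise limits of semialgebraic families of functions.
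\item The domain of a semialgebraic function is a finite disjoint union of semialgebraic analytic manifolds, on each of which the function is continuous. A semialgebraic subset of such a manifold either has an interior point, or has smaller dimension and measure zero.
\item A semialgebraic set has the same dimension as its Zariski closure.
\item The real and imaginary parts of a holomorphic algebraic function on an open polydisk are semialgebraic.
\end{enumerate}
A coset of a subtorus is a real algebraic set. It is irreducible, being a connected analytic manifold.

\begin{prop}\label{propStructure}
Every semialgebraic positive definite function $A$ on $\bbT$ is a finite sum of functions $B$ of the following kind: $B$ vanishes outside a single coset $\chi_0\bbH$ of a subtorus $\bbH$, and $\eta\mapsto B(\chi_0\eta)$ is the sum of an absolutely convergent Fourier series on $\bbH$.
\end{prop}
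\begin{proof}
Let $X=\{\chi:A(\chi)\neq0\}$, let $Z$ be its Zariski closure, and let $k=\dim X$.
The result is clear if $X$ is finite, so suppose that $k\geqs1$.
Since descending chains of algebraic sets terminate, we may assume the result whenever $Z$ is replaced by a proper algebraic subset.

\emph{Finding a subtorus.}
By (ii), there are $\delta>0$ and a $k$-dimensional semialgebraic manifold $M\subseteq X$ on which $|A|>\delta$. Let
\[
Y=\{(\chi,\chi')\in M^2:A(\chi\chi'^{-1})\neq0\}.
\]
Suppose that $Y$ has measure zero in $M^2$. Then, for every $\ell$, there are $\chi_1,\ldots,\chi_\ell\in M$ with $(\chi_i,\chi_j)\notin Y$ for all $i\neq j$.
The vectors $W_{\chi_i}v$ are orthogonal, so Bessel's inequality gives $\ell\delta^2\leqs\sum_i|A(\chi_i)|^2\leqs A(1)^2$. This is false for large $\ell$.

Hence $Y$ contains a product $M_1\times M_2$ of nonempty open subsets of $M$.
The map $(\chi,\chi')\mapsto\chi\chi'^{-1}$ sends this product into $X$, so its rank there is at most $k$.
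In angular coordinates, the image of its differential is the sum of the tangent spaces to $M$ at $\chi$ and at $\chi'$.
These spaces must therefore coincide.
So the tangent space is a fixed $k$-dimensional subspace $L\subseteq\bbR^r$ throughout $M_1$, and $M_1$ contains $\chi_0\exp(iL_0)$ for some $\chi_0$ and some neighbourhood $L_0$ of $0$ in $L$.

Let $\bbH$ be the closure of $\exp(iL)$, which is a subtorus.
A polynomial that vanishes on $X$ vanishes on $\chi_0\exp(iL)$ by analytic continuation. So $\chi_0\bbH\subseteq Z$, and $\dim\bbH=k$ by (iii).
Call a coset of $\bbH$ \emph{full} if it meets $X$ in a set of dimension $k$.
The coset $\chi_0\bbH$ is full. Each full coset is an irreducible component of $Z$, so there are only finitely many.

\emph{Splitting off the continuous part.}
Let $V$ be the closed subspace of vectors $\zeta$ for which $\eta\mapsto W_\eta\zeta$ is continuous on $\bbH$.
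As $\bbT$ is abelian, $V$ and $V^\perp$ are invariant under $W$.
Write $v=v'+v''$ with $v'\in V$ and $v''\in V^\perp$.
Then $A=A'+A''$, where $A'(\chi)=\langle W_\chi v',v'\rangle$ and $A''(\chi)=\langle W_\chi v'',v''\rangle$ are positive definite.
The compact group $\bbH$ acts continuously on $V$, so $V$ is the orthogonal sum of its eigenspaces. These are indexed by the characters $\xi$ of $\bbH$, and are invariant under $W$.
If $v'=\sum_\xi v_\xi$ is the corresponding decomposition, then for each $\chi$,
\[
A'(\chi\eta)=\sum_\xi\langle W_\chi v_\xi,v_\xi\rangle\,\xi(\eta)
\]
is an absolutely convergent Fourier series in $\eta\in\bbH$.

We claim that $A''$ vanishes almost everywhere on each coset of $\bbH$.
Every matrix coefficient of $W$ is a uniform limit of linear combinations of translates of $A$, and so is a Borel function.
Thus, for each continuous $\varphi$ on $\bbH$, the vector $\zeta=\int_\bbH\varphi(\eta)\,W_{\chi\eta}v''\,d\eta$ is defined as a weak integral.
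It lies in $V$, because translation is continuous in $L^1(\bbH)$.
So $\int_\bbH\varphi(\eta)A''(\chi\eta)\,d\eta=\langle\zeta,v''\rangle=0$, which proves the claim.

\emph{The induction.}
On each coset of $\bbH$, the function $A'$ is continuous and equals $A$ almost everywhere.
So $A'$ vanishes on each coset that is not full, and hence is a finite sum of the required kind.
On a full coset, $A$ is continuous on a dense open semialgebraic subset, where it must equal $A'$.
The graph of $A'$ over this coset is the closure of the graph of $A$ over that subset.
Hence $A'$ is semialgebraic, and so is $A''$.

The set $\{A''\neq0\}$ agrees with $X$ outside the full cosets, and meets each full coset in a set of dimension less than $k$.
Its Zariski closure is therefore contained in $Z$, and does not contain the component $\chi_0\bbH$.
So the result holds for $A''$, and hence for $A$.
\end{proof}

\subsection{Proving Theorem~\ref{thmAlg}}

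By \eqref{eqKey}, the obstacle to removing the thin set is that $\nu$ might place mass near an atom of $m$, rather than exactly on it.
We rule this out by twisting $F$ by every character of the group generated by the sizes.

\medskip
\noindent\textbf{Theorem~\ref{thmAlg}.} {\itshape\textAlg}

\begin{proof}
Let $\Lambda\cong\bbZ^r$ be the subgroup of $\bbR$ generated by $\beta_1,\ldots,\beta_d$.
By choosing a basis, we identify its character group with $\bbT$, so that each map $\chi\mapsto\chi(\lambda)$ is a polynomial on $\bbR^{2r}$.
For real $t$, let $e_t\in\bbT$ be the character $e_t(\lambda)=e^{-it\lambda}$. Then $F_\chi(s+it)=F_{\chi e_t}(s)$.
The $e_t$ are dense in $\bbT$, by Kronecker's theorem.

Since $\Phi$ has nonnegative coefficients, it converges absolutely on the polydisk $D=\{y:|y_j|<\rho^{\beta_j}\}$.
For $\re s>\mu$, we have $F_\chi(s)=\Phi(y(s))$, where $y_j(s)=\chi(\beta_j)e^{-\beta_js}$.

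\emph{Step 1: Tameness.}
Let $Q(y,Y)$ be a nonzero polynomial with $Q(y,\Phi(y))=0$, and fix $\chi\in\bbT$.
Since $Q$ might vanish identically along the curve $y(s)$, we choose $v\in\bbC^d$ so that
\[
Q(y(s)+\veps v,Y)=\sum_k\veps^kQ_k(s,Y)
\]
is not identically zero. Let $Q_k$ be the first nonzero coefficient.
Substituting $Y=\Phi(y(s)+\veps v)$, dividing by $\veps^k$ and letting $\veps\to0$ gives $Q_k(s,F_\chi(s))=0$ for $\re s>\mu$.
Here $Q_k$ is a nonzero polynomial in $Y$ whose coefficients are entire in $s$.
By Puiseux's theorem, $F_\chi$ has a power expansion with rational exponents at each point of $\mu+i\bbR$.

By Proposition~\ref{propTame}, $\CCC$ is tame of rational order $\alpha\notin-\bbN$, and all the limits $a_\chi(t)$ exist.
Put $A(\chi)=a_\chi(0)$, so that $a_\chi(t)=A(\chi e_t)$.

\emph{Step 2: The function $A$ is positive definite and semialgebraic.}
We have
\[
\Gamma(p)A(\chi)=\lim_{\sigma\to0^+}\sigma^p\sum_\lambda|\CCC_\lambda|\,\lambda^n\rho^\lambda e^{-\lambda\sigma}\chi(\lambda),
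\]
a pointwise limit of positive definite functions.
The sum is the value of the algebraic function $\Phi_n=\big(\sum_j\beta_jy_j\,\partial/\partial y_j\big)^n\Phi$ at the point $y_j=\chi(\beta_j)\rho^{\beta_j}e^{-\beta_j\sigma}$.

We may replace $e^{-\beta_j\sigma}$ here by $1-\beta_j\sigma$.
Indeed, let $\beta=\max_j\beta_j$, suppose that $\beta\sigma\leqs\frac12$, and let $\lambda=\sum_jk_j\beta_j$ with $k_j\in\bbN$.
From $\log(1-y)\geqs-y-y^2$ for $0\leqs y\leqs\frac12$, we get
\[
0\leqs e^{-\lambda\sigma}-\prod_j(1-\beta_j\sigma)^{k_j}\leqs\beta\lambda\sigma^2e^{-\lambda\sigma}\leqs\beta\sigma e^{-\lambda\sigma/2}.
\]
So the replacement changes the sum by at most $\beta\sigma|F^{(n)}(\mu+\sigma/2)|=O(\sigma^{1-p})$. Thus
\[
\Gamma(p)A(\chi)=\lim_{\sigma\to0^+}\sigma^p\,\Phi_n\Big(\big(\chi(\beta_j)\rho^{\beta_j}(1-\beta_j\sigma)\big)_{j\leqs d}\Big).
\]
Since $p$ is rational, $A$ is semialgebraic by (i) and (iv).

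\emph{Step 3: The measure $m$.}
Write $A$ as a sum of pieces $B$ as in Proposition~\ref{propStructure}.
We sort these by the codimension of $\bbH$, which is the rank of $\bbH^\perp=\{\lambda\in\Lambda:\eta(\lambda)=1\text{ for all }\eta\in\bbH\}$.
Note that $e_t\in\bbH$ if and only if $t\,\bbH^\perp\subseteq2\pi\bbZ$.

Suppose that the codimension is at least two. Then $e_t\in\bbH$ only for $t=0$, so $B(e_t)\neq0$ for at most one $t$.
Summing over such pieces gives a trigonometric polynomial $R(y)=\sum_B\sum_tB(e_t)e^{ity}$.
Moreover, for almost every $\chi\in\bbT$, we have $B(\chi e_t)=0$ for all $t$.
This is because the exceptional $\chi$ lie in a smooth image of $\bbH\times\bbR$, which has dimension less than $r$.

Suppose that the codimension is one. Then $\bbH=\{\eta:\eta(\omega)=1\}$ for some positive $\omega\in\Lambda$, and each coset of $\bbH$ contains some $e_\theta$.
So $B$ is supported on a coset $e_\theta\bbH$, where
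\[
B(e_\theta\eta)=\sum_{\xi\in\Lambda/\omega\bbZ}b(\xi)\,\eta(\xi),\qquad\sum_\xi|b(\xi)|<\infty.
\]
For $\lambda\in\Lambda$, put $q_B(\lambda)=\omega\,b(\lambda+\omega\bbZ)\,e^{i\theta\lambda}$. The measure $\sum_\lambda q_B(\lambda)\delta_\lambda$ is translation bounded.
Any $\chi\in\bbT$ can be written as $\eta e_\tau$ with $\eta\in\bbH$. Then $\chi e_t\in e_\theta\bbH$ precisely when $t$ is one of the numbers $t_k=\theta-\tau+2\pi k/\omega$, for $k\in\bbZ$.
For band-limited $\phi$, Poisson summation over the coset $\xi$ gives
\[
\omega\sum_{\lambda\in\xi}e^{i(\theta-\tau)\lambda}\phi(x-\lambda)=\sum_ke_{2\pi k/\omega}(\xi)\,\hat\phi(t_k)\,e^{it_kx}.
\]
Multiplying by $b(\xi)\eta(\xi)$ and summing over $\xi$, we obtain
\begin{equation}\label{eqPoisson}
\sum_{\lambda\in\Lambda}q_B(\lambda)\,\chi(\lambda)\,\phi(x-\lambda)=\sum_tB(\chi e_t)\,\hat\phi(t)\,e^{itx}.
\end{equation}
Let $q$ be the sum of the $q_B$ over all pieces of codimension one.

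The pieces of codimension zero sum to a continuous function on $\bbT$.
It vanishes at $e_t$ for all but countably many $t$, because $A$ and all the other pieces do. By density, it is identically zero.

Now take $\chi=1$ in \eqref{eqPoisson} and compare with \eqref{eqM}. Band-limited functions are dense in the Schwartz space, so
\begin{equation}\label{eqMStructure}
m=R(y)\,dy+\sum_{\lambda\in\Lambda}q(\lambda)\,\delta_\lambda.
\end{equation}
Thus $c=E*m$ is the sum of the trigonometric polynomial $E*R$ and finitely many terms
\[
e^{i\theta x}\sum_{\lambda\in\Lambda,\;\lambda\leqs x}\omega\,b(\lambda+\omega\bbZ)\,e^{-(\mu+i\theta)(x-\lambda)}.
\]
Each of these sums is bounded and has period $\omega$ in $x$. So the profile has the stated form.

\emph{Step 4: The atoms of $\nu$.}
Put $\nu_\lambda=0$ if $\lambda\in\Lambda$ is not the size of an object. Fix a band-limited $\phi$ with $\phi(0)=1$, and let
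\[
\Delta_x(\chi)=\sum_{\lambda\in\Lambda}\big(\nu_\lambda-q(\lambda)\big)\,\phi(x-\lambda)\,\chi(\lambda).
\]
This is an absolutely convergent Fourier series on $\bbT$, bounded uniformly in $x$ and $\chi$.
For almost every $\chi$, only the pieces of codimension one contribute to the values $a_\chi(t)=A(\chi e_t)$.
For such $\chi$, equations \eqref{eqSmooth} and \eqref{eqPoisson} show that $\Delta_x(\chi)\to0$ as $x\to\infty$.
Now $\nu_\lambda-q(\lambda)$ is a Fourier coefficient of $\Delta_\lambda$. So, by dominated convergence,
\begin{equation}\label{eqAtoms}
|\nu_\lambda-q(\lambda)|\leqs\int_\bbT|\Delta_\lambda(\chi)|\,d\chi\longrightarrow0\qquad(\lambda\to+\infty,\ \lambda\in\Lambda).
\end{equation}

\emph{Step 5: Conclusion.}
Let $0<\veps<\frac12$.
Since each series $\sum|b(\xi)|$ converges, there is a finite union $\Pi\subseteq\Lambda$ of arithmetic progressions such that
$\sum_{\lambda\in I\cap\Lambda\setminus\Pi}|q(\lambda)|\leqs\veps$ for every interval $I$ of length one.
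Such an interval contains a bounded number of points of $\Pi$.
So, by \eqref{eqMStructure} and \eqref{eqAtoms}, the total variation of $\nu-m$ on $\Pi\cap[x,x+1]$ tends to zero.
Hence the convolution of $(\nu-m)|_\Pi$ with $E$, or with any band-limited function, tends to zero.

In view of \eqref{eqM}, Proposition~\ref{propCompare} therefore applies to the restrictions $\nu'$ and $m'$ of $\nu$ and $m$ to $\bbR\setminus\Pi$.
Taking $\delta=\veps$, and using \eqref{eqN} and \eqref{eqMStructure}, we get
\[
|N(x)-c(x)|\leqs m'([x-\veps,x+\veps])+o(1)\leqs2\veps\sup|R|+\veps+o(1).
\]
So $N-c\to0$. Since $c$ is bounded below by a positive constant, $N\sim c$.
\end{proof}

\subsection{Proving Theorem~\ref{thmExp}}

\noindent\textbf{Theorem~\ref{thmExp}.} {\itshape\textExp}

\begin{proof}
Fix $0<\theta'<\theta<(r-1)/2$, and choose $\kappa$ with $2/(r-1)<\kappa<1/\theta$.
It suffices to obtain a relative error $O(x^{-\theta'})$.

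\emph{Bounds on the line.}
Let $(\gamma_1,\ldots,\gamma_r)$ be the Diophantine tuple. Since $u$ has nonnegative coefficients and $U(\mu)=1$,
\[
1-\re U(\mu+it)\;\gg\;\sum_j(1-\cos\gamma_jt)\;\gg\;\max_j\|\gamma_jt/2\pi\|^2.
\]
This is positive for $t\neq0$, because the ratios $\gamma_j/\gamma_1$ are not all rational. So $\CCC$ is primitive, and is tame of order $\alpha$.
If $k$ is the integer nearest to $\gamma_1t/2\pi$, then
$\|k\gamma_j/\gamma_1\|\leqs\|\gamma_jt/2\pi\|+(\gamma_j/\gamma_1)\|\gamma_1t/2\pi\|$.
The Diophantine condition thus gives $|1-U(\mu+it)|\gg|t|^{-\kappa}$ for $|t|\geqs1$.

Each derivative of $G$, $H$ and $U$ is bounded on $\mu+i\bbR$, and $\Psi^{(j)}(y)=O(|1-y|^{-j-|\alpha|})$ on the closed unit disk. By the chain rule,
\begin{equation}\label{eqDeriv}
F^{(j)}(\mu+it)=O\big(|t|^{\kappa(j+|\alpha|)}\big)\qquad(|t|\geqs1),
\end{equation}
for each $j\in\bbN$.

\emph{Subtracting the expansion.}
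As $\kappa\theta<1$, we can choose $\ell\in\bbN$ with
\begin{equation}\label{eqEll}
-\ell+\theta\big(1+\kappa(\ell+|\alpha|)\big)\leqs\alpha-1-\theta'.
\end{equation}
Choose an integer $k_0>\max(\ell+\alpha,r)$, and let
\[
M(x)=\rho^x|\CCC_{\leqs x}|,\qquad
M_0(x)=\mathbf 1_{x\geqs1}\sum_{k<k_0}\frac{b_k}{\Gamma(\alpha-k)}\,x^{\alpha-k-1}.
\]
By Theorem~\ref{thmTame}(a), $M(x)=O(x^{\alpha-1})$ as $x\to\infty$.
The Laplace transform of $M$ is $F(\mu+w)/(\mu+w)$. Near $w=0$, this is $w^{-\alpha}\sum_kb_kw^k$ plus an analytic function.

Let $I_\gamma(w)=\int_1^\infty x^{\gamma-1}e^{-wx}\,dx$.
The function $I_\gamma(w)/\Gamma(\gamma)-w^{-\gamma}$ is entire, where the first term is read as zero if $\gamma\in-\bbN$.
Repeated integration by parts shows that $I_\gamma$ is bounded for $\re w>0$ and $|w|\geqs1$. So is each of its derivatives, since $I_\gamma'=-I_{\gamma+1}$.

It follows that the Laplace transform $J$ of $M-M_0$ extends continuously to $\re w\geqs0$, and that $t\mapsto J(it)$ is $\ell$ times continuously differentiable, because $k_0-\alpha>\ell$.
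By \eqref{eqDeriv}, its derivatives of order at most $\ell$ are $O\big((1+|t|)^{\kappa(\ell+|\alpha|)}\big)$.

\emph{Smoothing.}
Take a nonnegative band-limited $\phi$ with integral $1$, and let $\phi_T(y)=T\phi(Ty)$.
Apply Fourier inversion to the convolution of $\phi_T$ with $e^{-\sigma y}(M-M_0)(y)$, let $\sigma\to0^+$, and integrate by parts $\ell$ times. For $y,T\geqs1$, this gives
\[
\phi_T*(M-M_0)(y)=\frac1{2\pi}\int\hat\phi(t/T)\,J(it)\,e^{ity}\,dt=O\big(y^{-\ell}\,T^{1+\kappa(\ell+|\alpha|)}\big).
\]
Put $T=x^\theta$ and $\delta=x^{-\theta'}$. By \eqref{eqEll}, this bound is $O(\delta x^{\alpha-1})$ at $y=x\pm\delta$.

Now $T\delta$ is a positive power of $x$, the function $\phi$ decays faster than every power, and $M$ and $M_0$ grow at most polynomially.
So the part of $\phi_T$ outside $[-\delta,\delta]$ contributes less than any power of $x$ to its integral, and to its convolutions with $M$ and $M_0$ at $x\pm\delta$.
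Applying the mean value theorem to $M_0$, we conclude that
\[
\phi_T*M(x\pm\delta)=M_0(x)+O(\delta x^{\alpha-1}).
\]
Since $e^{\mu y}M(y)$ is nondecreasing, we also have, up to errors $O(\delta x^{\alpha-1})$,
\[
e^{-2\mu\delta}\,\phi_T*M(x-\delta)\;\leqs\;M(x)\;\leqs\;e^{2\mu\delta}\,\phi_T*M(x+\delta).
\]
Hence $M(x)=M_0(x)+O(x^{\alpha-1-\theta'})$. The terms of $M_0$ with $k\geqs(r-1)/2$ are absorbed by the error.
\end{proof}

The example in Section~\ref{sectApp} that needs the factors $e^{i\theta_jx}$ was given by a formula rather than by a specification. This leaves the following question.

\begin{quest}
Is the profile of every exponentially growing class with an unambiguous context-free specification a finite sum of periodic functions?
\end{quest}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABHN} W.~Arendt, C.~J.~K. Batty, M.~Hieber and F.~Neubrander.
\emph{Vector-valued Laplace Transforms and Cauchy Problems}. Birkh\"auser, second edition, 2011.

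\bibitem{BD} C.~Banderier and M.~Drmota.
Formulae and asymptotics for coefficients of algebraic functions.
\emph{Combin. Probab. Comput.}, 24:1--53, 2015.

\bibitem{BC} D.~Bevan and J.~Cond\'e.
Introducing irrational enumeration: analytic combinatorics for objects of irrational size.
\emph{Electron. J. Combin.}, 33(3):P3.15, 2026.
Statements and numbering are cited from the corrected version, arXiv:2412.14682.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy.
\emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{Boyer} J.-B. Boyer.
The speed of convergence in the renewal theorem. arXiv:1506.07625, 2015.

\bibitem{Carlsson} H.~Carlsson.
Remainder term estimates of the renewal function.
\emph{Ann. Probab.}, 11:143--157, 1983.

\bibitem{Debruyne} G.~Debruyne.
A general quantified Wiener--Ikehara theorem. arXiv:2610.31016, 2026.

\bibitem{Delange} H.~Delange.
G\'en\'eralisation du th\'eor\`eme de Ikehara.
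\emph{Ann. Sci. \'Ecole Norm. Sup.}, 71:213--242, 1954.

\bibitem{DF} D.~Dolgopyat and K.~Fernando.
An error term in the central limit theorem for sums of discrete random variables.
\emph{Int. Math. Res. Not.}, 2023.

\bibitem{FO} P.~Flajolet and A.~Odlyzko.
Singularity analysis of generating functions.
\emph{SIAM J. Discrete Math.}, 3:216--240, 1990.

\bibitem{FRV} P.~Flajolet, M.~Roux and B.~Vall\'ee.
Digital trees and memoryless sources: from arithmetics to analysis.
In \emph{AofA'10}, DMTCS Proceedings, 2010.

\bibitem{FS} P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{HR} G.~H. Hardy and M.~Riesz.
\emph{The General Theory of Dirichlet's Series}. Cambridge University Press, 1915.

\bibitem{KS} G.~Kenison and R.~Sharp.
Orbit counting in conjugacy classes for free groups acting on trees. arXiv:1502.02591, 2015.

\bibitem{KSS} A.~Kiro, Y.~Smilansky and U.~Smilansky.
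The distribution of path lengths on directed weighted graphs.
In \emph{Analysis as a Tool in Mathematical Physics}. Birkh\"auser, 2020.

\bibitem{LvF} M.~L. Lapidus and M.~van Frankenhuijsen.
\emph{Fractal Geometry, Complex Dimensions and Zeta Functions}. Springer, second edition, 2013.

\bibitem{RR} Sz.~Gy. R\'ev\'esz and A.~de Roton.
Generalization of the effective Wiener--Ikehara theorem.
\emph{Int. J. Number Theory}, 9:2091--2128, 2013.

\bibitem{Schmidt} W.~M. Schmidt.
Simultaneous approximation to algebraic numbers by rationals.
\emph{Acta Math.}, 125:189--201, 1970.

\bibitem{SvN} I.~E. Segal and J.~von Neumann.
A theorem on unitary representations of semisimple Lie groups.
\emph{Ann. of Math.}, 52:509--517, 1950.

\end{thebibliography}}

\end{document}
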